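\documentclass{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=28mm]{geometry}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\I{\mathcal{I}}
\def\eps{\varepsilon}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\title{The Local Distribution of Finite Type Invariants of Random Links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A random link in the Petaluma model can be cut open to a string link. Its invariants of order at most $m$ are then recorded by one element of a finitely generated nilpotent group. For every $m$ and every number of components, we prove a local limit theorem on this group, torsion included. It comes with an asymptotic expansion to all orders in $1/n$, whose leading term is a smooth and everywhere positive density. As applications, we find the exact rate at which the probability of being link-homotopically trivial decays, and show that Milnor's triple linking number vanishes with limiting probability $\zeta(4)/\zeta(3)$.
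\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

How likely is a random link to take prescribed values on its invariants? Even-Zohar, Hass, Linial and Nowik~\cite{EHLN16} introduced the \emph{Petaluma model}, in which a knot $K_{2n+1}$ or a two-component link $L_{4n}$ is read off a random permutation. They determined the growth of all moments of three invariants: the linking number $lk$, the Casson invariant $c_2$, and the basic knot invariant of order three. For $lk$ they also found the limit distribution, and their simulations suggested a local limit law. They conjectured that every knot invariant of order $m$, divided by $n^m$, has a limit distribution.

The writhe of framed knots was treated in~\cite{EZ17}, and the linking number in the grid model in~\cite{BK}. See also the survey~\cite{survey}. For the probability of a single value, the best published bounds that we know in the Petaluma model are those of~\cite{EHLN18}:
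$$ P[c_2(K_{2n+1})=a]\le 8n^{-1/10}, \qquad P[lk(L_{4n})=a]\le 6n^{-1/2}. $$

Here we compute such probabilities up to an error smaller than any given power of $n$. We do so for links with any number of components, and for all invariants of a given order at once, with values in arbitrary abelian groups. The group that organizes these invariants is commutative for knots but not in general for links, and much of the work goes into dealing with this.

\subsection*{String Links and Petal Diagrams}

Fix the number $\ell\ge1$ of components. An $\ell$-component \emph{string link} consists of $\ell$ disjoint arcs in $\R^2\times[0,1]$, where the $c$th arc joins the $c$th marked point of the floor to the $c$th marked point of the ceiling. Their isotopy classes form a monoid $\mathcal S$ under stacking.

A \emph{hairpin} is an ordered pair of numbers in $(0,1)$, called its \emph{heights}. A \emph{word} $w=(p_1,\dots,p_k)$ is a sequence of hairpins $p_i=(z_{2i-1},z_{2i})$ with distinct heights, together with a non-decreasing assignment of colors from $\{1,\dots,\ell\}$. It defines a string link $S(w)$ as follows. Take the horizontal segments
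$$ \{(x,ix,z_i): -1\le x\le1\},\qquad 1\le i\le 2k. $$
Join the right ends of segments $2i-1$ and $2i$ by a straight edge. Join the left ends of segments $2i$ and $2i+1$ if they have the same color. In each color, connect the first left end vertically to the floor and the last one to the ceiling. A color with no hairpins gives a vertical strand. The endpoints lie on the line $x=-1$ in the order of their colors, and we slide them along it to the marked points.

Let $S_n=S(w)$, where $w$ has $n$ hairpins of each color and all heights are independent and uniform. Seen from above, the closure of $S_n$ consists of $\ell$ pre-petal curves, each passing $2n$ times through a common crossing. This is the Petaluma model. For $\ell=2$ the closure is distributed as $L_{4n}$. For $\ell=1$ it is distributed as $K_{2n+1}$: by rotational symmetry one may assume that the first strand of the petal diagram is the highest, and pull it off the center. The orientation of the plane is immaterial, since reversing all heights preserves their distribution.

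Let $J_j\subseteq\Z\mathcal S$ be the ideal spanned by singular string links with $j$ double points, a double point standing for a positive crossing minus a negative one. An invariant has \emph{order} $\le m$ if it vanishes on $J_{m+1}$. Fix $m\ge1$, and let $G$ be the image of $\mathcal S$ in the ring $\mathcal R=\Z\mathcal S/J_{m+1}$. The class $[S]\in G$ records exactly the invariants of $S$ of order $\le m$, with values in all abelian groups. In particular, it determines those of the closure of $S$.

Goussarov~\cite{Gou} and Habiro~\cite[Sections 5--6]{Hab} proved that $G$ is a finitely generated nilpotent group. It is nonabelian already for $\ell=3$ and $m=2$.

Let $G_{(j)}$ consist of the classes that no rational invariant of order $<j$ distinguishes from the identity. The quotients $G_{(j)}/G_{(j+1)}$, $1\le j\le m$, are free abelian, and $T=G_{(m+1)}$ is finite, as we recall in Section~\ref{groupsect}. Lift bases of these quotients to elements $g_1,\dots,g_r$, and let $m_1\le\dots\le m_r$ be the corresponding values of $j$. Every $g\in G$ has a unique expression
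$$ g=g_1^{v_1(g)}\cdots g_r^{v_r(g)}\,t, \qquad v_i(g)\in\Z,\quad t\in T. $$
Put $D=m_1+\dots+m_r$.

\subsection*{Results}

\begin{thm}\label{main}
For all $\ell,m\ge1$ there are real Schwartz functions $f_0,f_1,\dots$ on $\R^r$ with the following property. For all $N,B\ge1$, uniformly in $g\in G$,
$$ P\big[\,[S_n]=g\,\big]=\frac{1}{|T|\,n^{D}}\left(\sum_{i=0}^{N-1}\frac{f_i(x)}{n^i}+O\!\left(\frac{1}{n^N(1+|x|)^{B}}\right)\right),
\qquad x=\left(\frac{v_1(g)}{n^{m_1}},\dots,\frac{v_r(g)}{n^{m_r}}\right). $$
The function $f_0$ is a probability density, and $f_0(x)>0$ for every $x\in\R^r$.
\end{thm}

Thus each fixed class has probability asymptotic to $cn^{-D}$, with the same $c>0$ for all classes. The error terms sum to $O(n^{-N})$ when $B>r$. So the theorem also gives the joint distribution of any collection of link invariants of order $\le m$, to this accuracy in total variation.

In the two simplest cases $G=\Z$. For $\ell=2$ and $m=1$, the density $f_0$ is identified by~\cite[Theorem 4]{EHLN16}, and we get the local law suggested there:
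$$ P[lk(L_{4n})=a]=\frac{\pi}{4n\cosh^2(\pi a/2n)}+O(n^{-2}). $$
For $\ell=1$ and $m=2$ we get
$$ P[c_2(K_{2n+1})=a]=n^{-2}f_0(a/n^2)+n^{-3}f_1(a/n^2)+O(n^{-4}). $$
The formula $E[c_2]=n(n-1)/24$ of~\cite{EHLN16} forces $\int xf_1(x)dx=-1/24$. Hence the relative error $1/n$ of the leading term cannot be improved in general.

For a subgroup $\Lambda\le G$, let $D(\Lambda)=\sum_{j\le m} j\cdot\mathrm{rank}\big((\Lambda\cap G_{(j)})/(\Lambda\cap G_{(j+1)})\big)$.

\begin{cor}\label{cosets}
For every subgroup $\Lambda\le G$ there is $c_\Lambda>0$ such that, for every fixed $g\in G$,
$$P\big[\,[S_n]\in g\Lambda\,\big]\sim c_\Lambda\, n^{D(\Lambda)-D}.$$
In particular, $[S_n]$ becomes equidistributed in every finite quotient of $G$.
\end{cor}

Recall that a link-homotopy lets each component pass through itself, and that Milnor's triple linking number $\bar\mu_{123}$ is defined modulo the gcd of the three pairwise linking numbers.

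\begin{cor}\label{milnor}
The closure of $S_n$ is link-homotopic to the unlink with probability
$$ (c_\ell+o(1))\,n^{-d_\ell}, \qquad\text{where } c_\ell>0 \text{ and } d_\ell=\sum_{j=1}^{\ell-1}j!\binom{\ell}{j+1}. $$
Thus $d_\ell=1,5,20,84$ for $\ell=2,3,4,5$. For $\ell=3$, moreover, $P[\bar\mu_{123}=0]\to\zeta(4)/\zeta(3)\approx0.900$.
\end{cor}

The weak convergence conjectured in~\cite{EHLN16} is one step of our proof, Proposition~\ref{weak}. It represents $f_0$ as the density of a vector of sums of multiple Wiener--It\^o integrals. We have no closed form for $f_0$ beyond the linking number, and we do not treat other random models.

\subsection*{Related Methods}

Local limit theorems are known for random walks on nilpotent groups~\cite{Bre,DH,Hou,BB}. Through the area interpretation in~\cite{EHLN16}, the case of $lk$ is close to that of the Heisenberg group. But $[S_n]$ is not a random walk on $G$, since a typical hairpin links a positive fraction of all the others. We extract a random walk from it by repeated use of the Cauchy--Schwarz inequality.

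Such decoupling appears in~\cite{DH,Hou}, and together with a Taylor expansion in the work on subgraph counts~\cite{Ber,SS}. Breuillard~\cite{Bre} used spectral gaps in unitary representations to prove a local limit theorem. Our walk takes place on a group of cubes modeled on those of Host and Kra~\cite{HK}. Working with this group lets us handle the torsion and the finite quotients of $G$ without knowing what they are.

The asymptotic expansion follows G\"otze's scheme~\cite{Got}. The positivity of $f_0$ uses the idea of the criterion in~\cite{AKS}. We prove the versions that we need.

\subsection*{Plan}

Section~\ref{wordsect} writes finite type invariants as sums over subwords. Section~\ref{groupsect} studies $G$ and its cubes. Section~\ref{limitsect} treats the limit distribution, and Section~\ref{localsect} proves Theorem~\ref{main} and its corollaries. We write $e(t)=\exp(2\pi it)$, $|\cdot|$ for the maximum norm, and $\I[\cdot]$ for an indicator. A quantity is \emph{negligible} if it is $O(n^{-B})$ for every $B$. Constants may depend on $\ell$, $m$ and the invariants considered.

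\section{Invariants of a Random Word}\label{wordsect}

\subsection*{Moves on Words}

Two heights of a word are \emph{adjacent} if no other height lies between them. A hairpin is \emph{trivial} if its two heights are adjacent.

\begin{lemma}\label{moves}
\begin{enumerate}
\item[(a)] If two consecutive segments of one strand have adjacent heights, then deleting these two heights preserves $S(w)$. In particular, trivial hairpins may be deleted.
\item[(b)] Suppose that $w$ splits into subwords $w'$ and $w''$, where all heights of $w'$ lie below those of $w''$, and $w'$ precedes $w''$ in each color. Then $S(w)=S(w')S(w'')$.
\item[(c)] Every string link has the form $S(w)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Varying the slopes of the segments while keeping their order is an isotopy.

(a) Interpolate linearly between the slopes and heights of the two segments. This sweeps out a disk that avoids the rest of the string link. Push the two segments and the edge joining them across it.

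(b) Cut along a horizontal plane between the two sets of heights.

(c) We follow the argument of Adams et al.~\cite{Adams}. Take a generic projection to the $xz$-plane, and travel along the strands in the order of their colors. Call a crossing ascending if its second visit has the larger $y$-coordinate. Draw a simple arc from floor to ceiling, transverse to the diagram, with the ascending crossings on its right, and the other crossings and all endpoints on its left. Straighten this arc to the $z$-axis, and let $w$ list the heights at which the strands meet it.

On either side of the axis, the diagram consists of unknotted arcs layered in the order of travel, with $y$ increasing on the right and decreasing on the left. Such a tangle is determined by the order of its arcs and their endpoints. The string link $S(w)$ has the same description.
\end{proof}

\subsection*{Sums over Subwords}

Write $w_I$ for the subword in the positions $I$, and define $u(w)\in\Z\mathcal S$ by M\"obius inversion:
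\begin{equation}\label{mobius}
u(w)=\sum_{I}(-1)^{|w|-|I|}S(w_I),\qquad S(w)=\sum_I u(w_I).
\end{equation}
For hairpins $p=(a,b)$ and $q=(c,d)$ let
$$ \omega(p,q)=\I[a>c]-\I[a>d]-\I[b>c]+\I[b>d]. $$
This is $\pm1$ if the two pairs of heights interlace, and $0$ otherwise. It changes sign when $p$ and $q$ are exchanged, or when one of them is reversed.

A singular string link with $j$ double points is determined modulo $J_{j+1}$ by its chord diagram. A perfect matching $M$ of the hairpins of a word defines a chord diagram $[M]$ on $\ell$ strands, by shrinking each hairpin to a point. Let $\omega_M$ be the product of $\omega(p,q)$ over the matched pairs, with $p$ preceding $q$.

\begin{lemma}\label{kernel}
We have $u(w)\in J_{\lceil |w|/2\rceil}$. If $|w|=2j$, then $u(w)\equiv\sum_M\omega_M[M] \pmod{J_{j+1}}$.
\end{lemma}

\begin{proof}
Translate the segments slightly in their horizontal planes, so that the view from above has only double crossings. Instead of deleting a hairpin, we may make it trivial by moving its heights into a private interval above all original heights. Then all the $S(w_I)$ have the same projection. Let $\beta_c(I)$ indicate that the crossing $c$ is positive. We have
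$$ S(w_I)=\sum_C S_C\prod_{c\in C}\beta_c(I), $$
where $C$ runs over sets of crossings, and $S_C\in J_{|C|}$ has double points at $C$ and negative crossings elsewhere.

Each $\beta_c$ depends only on the presence of the one or two hairpins meeting at $c$. A set $C$ therefore survives in $u(w)$ only if it meets every hairpin, which requires $|C|\ge|w|/2$. In the case of equality, $C$ chooses one crossing for each pair of a perfect matching $M$, and $S_C\equiv[M]$.

Segments $i<i'$ cross with sign $(-1)^{i+i'}\mathrm{sign}(z_i-z_{i'})$. So among the four crossings of $p$ with a later hairpin $q$, the number of positive ones is $2+\omega(p,q)$ if both are present, and $2$ otherwise. The alternating sum over $I$ gives $\omega_M$.
\end{proof}

Now let $w$ be random, and let $v$ be a real invariant of order $\le j$. Let $E_i$ denote averaging over the $i$th hairpin. For disjoint sets $I,I'$ of positions put
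$$ v_{I,I'}=\prod_{i\in I}(1-E_i)\prod_{i\in I'}E_i\;\, v\big(u(w_{I\cup I'})\big). $$
This is a bounded function of the hairpins in $I$. It is \emph{centered}, meaning that its mean in each of them is zero.

\begin{lemma}\label{hoeffding}
$\displaystyle v(S(w))=\sum_{|I|+2|I'|\le 2j}v_{I,I'}$.
\end{lemma}

\begin{proof}
By \eqref{mobius} the unrestricted sum equals $v(S(w))$. In $w_{I\cup I'}$, insert after each hairpin $p=(a,b)$ of $I'$ a hairpin $\bar p=(b',a')$ of the same color, with $a',b'$ very close to $a,b$. Call the new word $\tilde w$. By Lemma~\ref{moves}(a), keeping both $p$ and $\bar p$ has the same effect as keeping neither. Symbolically,
$$ (p-1)(\bar p-1)=-(p-1)-(\bar p-1). $$
Hence $u(\tilde w)$ is, up to sign, the sum of $u(w_{I\cup I'})$ over all ways of reversing hairpins of $I'$. If $|\tilde w|=|I|+2|I'|>2j$, then $v(u(\tilde w))=0$ by Lemma~\ref{kernel}. Since reversal preserves the distribution of a hairpin, $v_{I,I'}=0$ in this case.
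\end{proof}

We bound such sums by a standard inequality. If $Z_I$, for $|I|\le k$, are centered functions of the corresponding subsets of a family of independent variables, then for $\nu\ge2$
\begin{equation}\label{moment}
\Big\|\sum_I Z_I\Big\|_\nu\le C_{k,\nu}\Big(\sum_I\|Z_I\|_\infty^2\Big)^{1/2}.
\end{equation}
Indeed, the sums $d_i=\sum_{\max I=i}Z_I$ are martingale differences, so $\|\sum d_i\|_\nu^2\le C_\nu\sum\|d_i\|_\nu^2$ by Burkholder's inequality. Condition on the $i$th variable and use induction on $k$. Lemma~\ref{hoeffding} and \eqref{moment} show that each moment of $v(S_n)/n^j$ is bounded in $n$.

\section{The Group of String Links}\label{groupsect}

\subsection*{Coordinates}

Let $\mathcal A_j=(J_j/J_{j+1})\otimes\Q$. There are finitely many chord diagrams of each degree, so $\mathcal R$ is finitely generated as an additive group. We also write $J_j$ for its image in $\mathcal R$, and note that $G\subseteq1+J_1$.

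For $j\le m$, the map $g\mapsto g-1$ is a homomorphism $G_{(j)}\to\mathcal A_j$ with kernel $G_{(j+1)}$. Let $\mathcal P_j$ be the rational span of its image. If $g\in T$ then $g-1$ is a torsion element of $\mathcal R$. This justifies the description of $G$ in the introduction.

Write $v^{(j)}=(v_i)_{m_i=j}$. Right multiplication by $\gamma\in G_{(j)}$ preserves the coordinates with $m_i<j$, and
\begin{equation}\label{additive}
v^{(j)}(g\gamma)=v^{(j)}(g)+v^{(j)}(\gamma).
\end{equation}

\begin{lemma}\label{coordinates}
The invariant $v_i$ has order $\le m_i$.
\end{lemma}

\begin{proof}
Call a map $\mathcal S\to\mathcal R\otimes\Q$ \emph{adapted} if it is a sum of terms $f\cdot a$, where for some $d$ we have $a\in J_d$ and $f$ is a rational invariant of order $\le d$. Expansion in a basis compatible with the filtration shows that $S\mapsto[S]$ is adapted. Products of adapted maps are adapted, because orders add under multiplication of invariants.

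Suppose that the lemma holds for all $m_i<j$. For such $i$ the map $g_i^{-v_i}=\sum_b\binom{-v_i}{b}(g_i-1)^b$ is adapted. Hence so is $\big(\prod_{m_i<j}g_i^{v_i}\big)^{-1}[S]$, and its coordinates modulo $J_{j+1}$ have order $\le j$. Modulo $J_{j+1}$ it equals $1+\sum_{m_i=j}v_i\cdot(g_i-1)$, and these $g_i-1$ are linearly independent in $\mathcal A_j$.
\end{proof}

Thus $v_i$ induces a linear functional $W_i$ on $\mathcal A_{m_i}$, its \emph{weight system}. Restricted to $\mathcal P_j$, the $W_i$ with $m_i=j$ form the basis dual to the $g_i-1$.

\subsection*{Trees}

We use some basic facts on chord diagrams~\cite{BN1,BN2,CDM}. The algebra $\mathcal A=\bigoplus\mathcal A_j$ is a connected cocommutative Hopf algebra. Its coproduct is induced by $S\mapsto S\otimes S$, and splits the chords of a diagram into two sets in all possible ways. Unitrivalent graphs with legs on the strands define elements of $\mathcal A$ through the STU relation.

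A \emph{tree} of degree $j$ is such a graph, connected and acyclic, with $j+1$ legs. Call one leg the root and the others leaves $1,\dots,j$. Repeated use of STU at the root expands the tree into chord diagrams, in which chord $a$ joins leaf $a$ to a point near the root. The order of the $j$ ends near the root runs over the terms of an iterated commutator of letters $e_1,\dots,e_j$, each used once. Since Lie polynomials are primitive, so are trees.

\begin{lemma}\label{trees}
$\mathcal P_j$ is contained in the span of the trees of degree $j$.
\end{lemma}

\begin{proof}
This is a standard argument; compare~\cite{NS} for knots. By STU, exchanging neighboring legs of two different trees in a forest changes it by a forest with one component fewer. So the trees span a Lie subalgebra of the primitives. By induction on the number of components, every forest is also a polynomial in trees. Chord diagrams are forests, so this Lie subalgebra generates $\mathcal A$. By the Milnor--Moore and Poincar\'e--Birkhoff--Witt theorems it contains all primitives.

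Finally, the elements of $\mathcal P_j$ are primitive, because
$$g\otimes g-1\otimes1=(g-1)\otimes1+1\otimes(g-1)+(g-1)\otimes(g-1).$$
\end{proof}

\subsection*{Cubes}

Let $k\ge1$. Consider a word in which some of the hairpins carry a label $(a,0)$ or $(a,1)$, with $a\in[k]=\{1,\dots,k\}$. For $\sigma\in\{0,1\}^k$, keep the unlabeled hairpins and those labeled $(a,\sigma_a)$ for some $a$. Let $h(\sigma)\in G$ be the class of this subword. We call $h$ a \emph{word cube}, and let $H_k\le G^{\{0,1\}^k}$ be the group generated by all word cubes.

For any function $h$ from $\{0,1\}^k$ to a group, define
$$ (\partial_ah)(\sigma)=h(\sigma|_{\sigma_a=0})^{-1}h(\sigma),\qquad \Delta h=(\partial_k\cdots\partial_1h)(1,\dots,1). $$
For real-valued $h$, this is the usual alternating sum. Let $\hat\gamma$ be the function equal to $\gamma$ at $(1,\dots,1)$ and to $1$ elsewhere. Then $\partial_k\cdots\partial_1h=\widehat{\Delta h}$. Put
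$$ \Gamma_k=\{\gamma\in G:\hat\gamma\in H_k\}. $$

\begin{lemma}\label{cubes}
\begin{enumerate}
\item[(a)] $G=\Gamma_1\ge\Gamma_2\ge\cdots$ and $[G,\Gamma_k]\subseteq\Gamma_{k+1}$.
\item[(b)] $\Delta h\in\Gamma_k$ for all $h\in H_k$. Deleting the unlabeled hairpins of a word cube preserves $\Delta h$ modulo $\Gamma_{k+1}$.
\item[(c)] $\Gamma_k\subseteq1+J_{\lceil k/2\rceil}$. In particular, $\Gamma_{2m+1}=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Restriction to the face $\sigma_{k+1}=1$ maps $H_{k+1}$ into $H_k$, so $\Gamma_{k+1}\le\Gamma_k$. By Lemma~\ref{moves}(c), $\sigma\mapsto g^{\sigma_a}$ is a word cube for every $g\in G$. Thus $\Gamma_1=G$. For $\gamma\in\Gamma_k$, regard $\hat\gamma$ as an element of $H_{k+1}$ independent of $\sigma_{k+1}$. Its commutator with $g^{\sigma_{k+1}}$ shows that $[g,\gamma]\in\Gamma_{k+1}$.

(b) Substituting $\sigma_a=0$ is an endomorphism of $G^{\{0,1\}^k}$ that takes word cubes to word cubes. Hence $\partial_a$ preserves $H_k$, which gives the first claim. For the second, give the unlabeled hairpins the label $(k+1,1)$ and apply the first claim in dimension $k+1$.

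(c) By \eqref{mobius} and Lemma~\ref{kernel}, a word cube has the form
\begin{equation}\label{multilinear}
h(\sigma)=\sum_{U\subseteq[k]}h_U\prod_{a\in U}\sigma_a,\qquad h_U\in J_{\lceil|U|/2\rceil}.
\end{equation}
Functions of this form make up a ring, and $h^{-1}=\sum_{i\le m}(1-h)^i$. So every element of $H_k$ has this form. The top coefficient of $\hat\gamma$ is $\gamma-1$.
\end{proof}

Each $A_k=\Gamma_k/\Gamma_{k+1}$ is thus a finitely generated abelian group, central in $G/\Gamma_{k+1}$. We now identify it up to finite groups. A \emph{numbered diagram} of degree $j$ is a chord diagram whose ends are numbered by $[2j]$. A \emph{transversal} of a word cube is a subword consisting of one hairpin labeled $(a,0)$ or $(a,1)$ for each $a$. A perfect matching of a transversal is a numbered diagram.

\begin{lemma}\label{top}
Let $j\le m$. To the numbered diagrams $M$ of degree $j$ one can assign elements $P_M\in\mathcal A_j$, so that every word cube $h$ of dimension $2j$ satisfies
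\begin{equation}\label{topformula}
\Delta h-1=\sum_{I}\pm\sum_M\omega_MP_M \qquad\text{in }\mathcal A_j.
\end{equation}
Here $I$ runs over the transversals, $M$ runs over the perfect matchings of $I$, and each label $(a,0)$ in $I$ contributes a factor $-1$. Both the $P_M$ and the trees of degree $j$ span $\mathcal P_j$.

The group $A_{2j-1}$ is finite, and $v^{(j)}$ is a homomorphism from $A_{2j}$ to $\Z^{\dim\mathcal P_j}$ with finite kernel and finite cokernel.
\end{lemma}

\begin{proof}
Expand $\Delta h-1$ using \eqref{multilinear}. It is a universal noncommutative polynomial in $h_\varnothing-1$ and the other $h_U$, and in each of its monomials the sets $U$ cover $[2j]$. Modulo $J_{j+1}$ only the terms
$$ c(U_1,\dots,U_b)\,h_{U_1}\cdots h_{U_b} $$
remain, in which $U_1,\dots,U_b$ partition $[2j]$ into nonempty sets of even size. The coefficient $c([2j])$ is $1$, as $\Delta\hat\gamma=\gamma$ identically.

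For $|U|$ even, $h_U$ is congruent modulo $J_{|U|/2+1}$ to the signed sum of $u(w_I)$ over the subwords with one hairpin for each $a\in U$. Lemma~\ref{kernel} now gives \eqref{topformula}, with
$$ P_M=\sum c(U_1,\dots,U_b)\,[M|_{U_1}]\cdots[M|_{U_b}]. $$
This sum is over the partitions that keep the two ends of each chord together.

Given $M$, place one hairpin labeled $(a,1)$ at its end number $a$. Put the two hairpins of each chord in a private interval of heights, with $\omega=1$. For this cube $\Delta h-1=P_M$. So each $P_M$ equals $\gamma-1$ for some $\gamma\in\Gamma_{2j}\le G_{(j)}$, and lies in $\mathcal P_j$.

Next expand a tree as $\sum\pm[M]$, and number the root and leaf ends of chord $a$ by $2a-1$ and $2a$ in every term. In $\sum\pm P_M$ each partition with $b\ge2$ contributes zero, because the commutator is primitive. So the tree equals $\sum\pm P_M$. Together with Lemma~\ref{trees}, this shows that the three spans coincide.

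It follows that $\Gamma_{2j}G_{(j+1)}$ has finite index in $G_{(j)}$. Since $G_{(m+1)}$ is finite, downward induction shows that $\Gamma_{2j}$ has finite index in $G_{(j)}$. The last claims follow from $\Gamma_{2j}\le\Gamma_{2j-1}\le G_{(j)}$ and $\Gamma_{2j+2}\le\Gamma_{2j+1}\le G_{(j+1)}$.
\end{proof}

\section{The Limit Distribution}\label{limitsect}

Let $X_n=(v_i(S_n)/n^{m_i})_{i\le r}$ and $\varphi_n(\xi)=E\,e(\xi\cdot X_n)$. We first find the limit $X$ of $X_n$, then bound its distribution from below, and then expand $\varphi_n$ in powers of $1/n$.

\subsection*{Weak Convergence}

Let $\Omega=(0,\ell)\times(0,1)^2$ be the space of pairs $(t,p)$ of a time and a hairpin. The times in $(c-1,c)$ parametrize strand $c$. Let $\mathbf I_k$ denote the $k$-fold Wiener--It\^o integral with respect to white noise on $\Omega$.

\begin{prop}\label{weak}
Let $v$ be a real invariant of order $\le j$, with weight system $W$. Then $v(S_n)/n^j$ converges in distribution to $\sum_{k\le2j}\mathbf I_k(\kappa_k)$, where the kernels $\kappa_k$ are bounded and
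$$ \kappa_{2j}(t_1,p_1,\dots,t_{2j},p_{2j})=\I[t_1<\dots<t_{2j}]\sum_M\omega_M\,W([M]). $$
The convergence is joint for any finitely many invariants.
\end{prop}

\begin{proof}
We use the usual approximation argument for degenerate $U$-statistics; compare~\cite{DM}. Consider kernels $\kappa\in L^2(\Omega^k)$ that are supported on increasing times and centered in the hairpins. Give position $i$ the time cell $(\frac{i-1}n,\frac in)$, and let
$$ \mathbf I_{k,n}(\kappa)=n^{-k/2}\sum_{|I|=k}\bar\kappa_I(w_I), $$
where $\bar\kappa_I$ is the average of $\kappa$ over the cells of $I$. By orthogonality, $\|\mathbf I_{k,n}(\kappa)\|_2\le\|\kappa\|_2=\|\mathbf I_k(\kappa)\|_2$.

If $\kappa$ is a product of $k$ bounded centered functions on $\Omega$ with separated time supports, then $\mathbf I_{k,n}(\kappa)\to\mathbf I_k(\kappa)$ in distribution by the multivariate central limit theorem. This holds jointly for several such kernels. Their span is dense, so it holds jointly for all our kernels.

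Now group the terms of Lemma~\ref{hoeffding} by $I$. The function $v_{I,I'}$ depends only on the colors of the positions and on how $I$ and $I'$ interleave. Given $I$ and this pattern, the number of choices for $I'$ is $n^{|I'|}(V+O(1/n))$, where $V$ is the volume of the corresponding set of times. Therefore $v(S_n)/n^j=\sum_k\mathbf I_{k,n}(\kappa_{k,n})$, and each pattern contributes
$$n^{|I|/2+|I'|-j}\,(V+O(1/n))\,v_{I,I'}$$
to $\kappa_{k,n}$. The exponent is never positive, so these kernels converge boundedly almost everywhere. For $|I|=2j$ we have $I'=\varnothing$, and Lemma~\ref{kernel} gives $\kappa_{2j}$.
\end{proof}

\subsection*{Positivity}

\begin{prop}\label{positive}
For every $x\in\R^r$, $\;\liminf_{\eta\to0}\eta^{-r}P[\,|X-x|<\eta\,]>0$.
\end{prop}

\begin{proof}
For $y\in L^2(\Omega)$, let $\Pi_i(y)$ be the inner product of the top kernel of $v_i$ with $y^{\otimes 2m_i}$. Write $y_t=y(t,\cdot)$, and extend $\omega$ by integration to an antisymmetric bilinear form on functions of a hairpin. Then $\Pi_i(y)$ is the integral of $W_i$ over all configurations of $m_i$ chords, where a chord with ends $t<t'$ has weight $\omega(y_t,y_{t'})$. We first construct a zero of $\Pi=(\Pi_1,\dots,\Pi_r)$ at which its differential is onto.

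By Lemma~\ref{top} there are trees $Y_1,\dots,Y_r$ of degrees $m_1,\dots,m_r$ such that each matrix $(W_i(Y_b))_{m_i=m_b=j}$ is invertible. Realize all their roots and leaves by disjoint time intervals. Replace the Lie commutator that describes $Y_b$ by the corresponding commutator in a free group. Let $\zeta^b$ be the lattice path in $\R^{m_b}$ that it spells, parametrized by the root interval. The generating series of the iterated integrals of $\zeta^b$ is the product of the factors $\exp(\pm e_a)$ along the path. It equals
\begin{equation}\label{signature}
1+(\text{the Lie commutator of }Y_b)+(\text{terms of degree}>m_b).
\end{equation}

Give each leaf $a$ of each tree $Y_b$ a private interval of heights. Choose bounded functions $\alpha_{ba},\beta_{ba}$ supported on hairpins in this interval, with $\omega(\alpha_{ba},\beta_{ba})=1$ if the root precedes the leaf and $-1$ otherwise. For $\lambda\in\R^r$ define $y^\lambda$ as follows.
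\begin{itemize}
\item On the root interval of $Y_b$, let $y^\lambda_t=\sum_a\dot\zeta^b_a(t)\,\alpha_{ba}$.
\item On the interval of its leaf $a$, let $y^\lambda_t$ be $\beta_{ba}$ divided by the length of the interval. If $a=1$, multiply also by $\lambda_b$.
\item At all other times let $y^\lambda_t=0$.
\end{itemize}
A chord then has nonzero weight only if it joins the root of a tree to a leaf of the same tree. A chord diagram depends on the ends in a root interval only through their order, so integrating over them gives a coefficient of \eqref{signature}. Hence only those configurations contribute in which each $Y_b$ carries either no chord or at least $m_b$ chords. Consequently
$$ \Pi_i(y^\lambda)=\sum_{m_b=m_i}W_i(Y_b)\lambda_b+\big(\text{a polynomial in the $\lambda_b$ with } m_b<m_i\big). $$
This block triangular map is a diffeomorphism of $\R^r$. The $y^\lambda$ span a finite-dimensional space $V\subset L^2(\Omega)$, so $\Pi|_V$ has a zero $y^*$ with surjective differential.

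Condition on the white noise in $V^\perp$. Its component $y$ in $V$ remains a standard Gaussian vector. Expanding the multiple integrals in Hermite polynomials gives $X=\Psi(y)$, where $\Psi_i-\Pi_i$ is a polynomial of degree $<2m_i$. As $\rho\to\infty$, the maps
$$ y\mapsto\big(\rho^{-2m_i}(\Psi_i(\rho y)-x_i)\big)_{i\le r} $$
converge to $\Pi$ in $C^1$ near $y^*$. By the inverse function theorem, $\Psi$ takes the value $x$ at a point where its differential is onto. So the conditional version of the lower limit is almost surely positive. Fatou's lemma completes the proof.
\end{proof}

\subsection*{Expansion in Powers of $1/n$}

Let $\mathcal C$ be the space of families of smooth functions $\Phi(\eps;\tau)$, with $\tau\in\R$ and $\eps\in\R^n$ for all $n\ge0$, that satisfy three conditions.
\begin{itemize}
\item $\Phi$ is symmetric in the entries of $\eps$.
\item $\Phi(\eps,t;\tau)=\Phi(\eps;\tau)+O(t^2)$ as $t\to0$.
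\item For each $d$, the partial derivatives of order $\le d$ are bounded on $\|\eps\|_2,|\tau|\le d$, uniformly in $n$. We denote their supremum by $\|\Phi\|_{(d)}$.
\end{itemize}
Write $\tau^{[n]}$ for $n$ copies of $\tau$. The following is a version of G\"otze's theorem~\cite{Got}.

\begin{lemma}\label{gotze}
There are linear functionals $a_0,a_1,\dots$ on $\mathcal C$ such that, for every $N$ and both signs of $\tau=\pm n^{-1/2}$,
$$ \Phi(\tau^{[n]};\tau)=\sum_{i<N}a_i(\Phi)\tau^i+O(|\tau|^N). $$
Each $a_i(\Phi)$, and each implied constant, is at most $C\|\Phi\|_{(d)}$ for some $C,d$ independent of $\Phi$.
\end{lemma}

\begin{proof}
The space $\mathcal C$ is preserved by rescaling $\tau$ and by appending an entry proportional to $\tau$. By Taylor's formula with integral remainder, it is also preserved by dividing by $\tau^k$ a family that vanishes to order $k$ at $\tau=0$. These operations are linear and continuous, which will give the last assertion. Write $b(\tau)=\Phi(\tau^{[n]};\tau)$.

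Let $\Phi''(\eps;\tau)=\partial_t^2\Phi(\eps,t;\tau)|_{t=0}$, an element of $\mathcal C$. Appending an entry $t$ changes $\Phi$ by $\frac12t^2\Phi''+O(|t|^3)$, and changes $\Phi''$ by $O(t^2)$. So for any string $\eta$, on bounded sets,
\begin{equation}\label{merge}
\Phi(\eps,\eta;\tau)=\Phi(\eps;\tau)+\tfrac12\|\eta\|_2^2\,\Phi''(\eps;\tau)+O(\|\eta\|_2^3).
\end{equation}
Replace the $n$ entries $\pm n^{-1/2}$, one at a time, by $n'$ copies of $(nn')^{-1/2}$, and then adjust $\tau$. This gives $b(\pm n^{-1/2})-b((nn')^{-1/2})=O(n^{-1/2})$, uniformly in $n'$. Hence $b(\tau)=a_0+O(|\tau|)$ for some $a_0$, which is the case $N=1$.

Suppose the lemma holds for $N$. Then $\Phi(\tau^{[n-k]};\tau)$ also has an expansion to order $N$, for each fixed $k$. Indeed it equals $\Phi(\tau^{[n]};\tau)+\tau\Psi(\tau^{[n-k]};\tau)$ with $\Psi\in\mathcal C$, and we may iterate this $N$ times.

Put $\sigma=\tau/\sqrt2$ and $g(i)=\Phi(\sigma^{[2i]},\tau^{[n-i]};\sigma)$. Then $g(n)=b(\sigma)$, and $g(0)=b(\tau)+\tau\Psi_0(\tau^{[n]};\tau)$ with $\Psi_0\in\mathcal C$. By \eqref{merge}, the results of appending $(\sigma,\sigma)$ and of appending $\tau$ differ by $\tau^3$ times an element of $\mathcal C$. So the $k$th forward difference of $g$ at $i$ is $\tau^{3k}\Psi_k(\sigma^{[2i]},\tau^{[n-i-k]};\tau)$, with $\Psi_k\in\mathcal C$. Newton's formula gives
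$$ b(\sigma)-b(\tau)=\tau\Psi_0(\tau^{[n]};\tau)+\sum_{k=1}^N\binom nk\tau^{3k}\Psi_k(\tau^{[n-k]};\tau)+O\big(n^{N+1}|\tau|^{3N+3}\big). $$
As $n=\tau^{-2}$, the factor $\binom nk\tau^{3k}$ is a polynomial in $\tau$ with no constant term. By the induction hypothesis,
$$b(\tau/\sqrt2)-b(\tau)=\sum_{i=1}^Nc_i\tau^i+O(|\tau|^{N+1}).$$
Summing this over $\tau,\tau/\sqrt2,\tau/2,\dots$ yields the expansion of $a_0-b(\tau)$ to order $N+1$.
\end{proof}

\begin{prop}\label{expansion}
There are smooth functions $\psi_0,\psi_1,\dots$ on $\R^r$, all of whose derivatives have polynomial growth, such that for every $N$ and some $d=d(N)$,
$$ \varphi_n(\xi)=\sum_{i<N}\psi_i(\xi)\,n^{-i}+O\big((1+|\xi|)^d\,n^{-N}\big). $$
\end{prop}

\begin{proof}
Give the $i$th hairpin of each color the weight $\eps_i$, and let $\eps_I$ be the product of the weights in a set $I$ of positions. For $v$ of order $\le j$, put
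$$ F_v(\eps;\tau)=\sum_{|I|+2|I'|\le2j}\tau^{2j-|I|-2|I'|}\,\eps_I\,\eps_{I'}^2\;v_{I,I'}. $$
Let $F=(F_{v_1},\dots,F_{v_r})$, taking $j=m_i$ for $v_i$. Then $F(\tau^{[n]};\tau)=X_n$ for both signs of $\tau=\pm n^{-1/2}$.

On $\|\eps\|_2,|\tau|\le d$, the terms with a given $I$ sum to $O(|\eps_I|)$. By \eqref{moment}, each moment of $F$ is bounded there, uniformly in $n$. The same holds for its partial derivatives, since a derivative of a polynomial of bounded degree is a fixed linear combination of translates of that polynomial.

Setting $\eps_i=0$ deletes the $i$th hairpin of every color. At $\eps_i=0$ the derivative $\partial F/\partial\eps_i$ has mean zero given the remaining hairpins. It follows that $E\,e(\xi\cdot F(\eps;\tau))$, averaged over all orderings of $\eps$, is an element $\Phi_\xi$ of $\mathcal C$. It depends smoothly on $\xi$, and each seminorm of each $\xi$-derivative grows polynomially. Apply Lemma~\ref{gotze}. The odd coefficients vanish, because both signs of $\tau$ give $\varphi_n(\xi)$. Take $\psi_i(\xi)=a_{2i}(\Phi_\xi)$.
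\end{proof}

\section{The Local Limit Theorem}\label{localsect}

\subsection*{Cancellation for Minor Characters}

Characters take values in $\R/\Z$. By Lemma~\ref{top}, the map $\theta'\mapsto\theta'\cdot v^{(j)}$ is a local isomorphism from $\R^{\dim\mathcal P_j}$ to the dual group of $A_{2j}$. Let $0<\eps\le\frac12$. A character of $A_{2j}$ is \emph{$\eps$-major} if it equals $\theta'\cdot v^{(j)}$ with $|\theta'|\le n^{\eps-j}$. For the finite group $A_{2j-1}$, only the zero character is $\eps$-major. All other characters are \emph{$\eps$-minor}.

\begin{prop}\label{minor}
Let $1\le k\le2m$, and let $\chi$ be an $\eps$-minor character of $A_k$. Let $f:G\to\C$ satisfy $|f|\le1$ and $f(g\gamma)=f(g)e(\chi(\gamma))$ for all $\gamma\in\Gamma_k$. Let $R=\sum_i\theta_iv_i$, with $|\theta_i|\le n^{\eps/2-m_i}$. Then
$$ E\big[f([S_n])\,e(R(S_n))\big] $$
is negligible, uniformly in $\chi$, $f$ and $\theta$.
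\end{prop}

We shall twice use the following observation.

\begin{lemma}\label{coefficient}
Let $A$ be a central subgroup of a countable group $H$, and $\chi$ a character of $A$. Let $f:H\to\C$ satisfy $|f|\le1$ and $f(g\gamma)=f(g)e(\chi(\gamma))$ for $\gamma\in A$. For every finite $F\subseteq H$, there is a unitary representation $\pi$ of $H$, in which $A$ acts by $e(\chi)$, such that $f(g)=\langle\pi(g)\alpha,\beta\rangle$ on $F$ for some vectors with $\|\alpha\|\|\beta\|\le|F|^{1/2}$.
\end{lemma}

\begin{proof}
Let $H$ act by right translation on the functions that transform like $f$ and are square summable over $H/A$. Let $\alpha$ equal $f$ on $FA$ and zero elsewhere, and let $\beta$ represent evaluation at the identity.
\end{proof}

By \eqref{mobius} and Lemma~\ref{kernel}, the class $[S(w)]$ is determined by the numbers of subwords of length $\le2m$ with each coloring and each order of heights. So words of length $\le\ell n$ give only $n^{O(1)}$ classes. The loss in Lemma~\ref{coefficient} will therefore be a fixed power of $n$.

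\begin{proof}[Proof of Proposition~\ref{minor}]
We assume that $n$ is large. A small constant $0<\eta\le1$ will be fixed in Step 3. There are two cases, each with its own scale $\lambda$.
\begin{itemize}
\item \emph{Small characters.} Here $k=2j$ and $\chi=\theta'\cdot v^{(j)}$, with $\delta=|\theta'|\in(n^{\eps-j},\eta]$. Put $\lambda=\lfloor(\eta/\delta)^{1/j}\rfloor$.
\item \emph{Large characters.} All other minor characters lie outside a fixed neighborhood of zero. Put $\lambda=1$.
\end{itemize}
In both cases $(\lambda/n)^{k/2}\le n^{-\eps}$. The proof has four steps.

\medskip\noindent\textbf{1. Windows and Layers}\smallskip

Let $Q=\lceil\log^2n\rceil$, and divide the heights $(0,1)$ into $Q$ equal \emph{layers}, numbered from the bottom. In each color choose $Q$ successive \emph{windows} of $Q^2\lambda$ positions each. There is room for them, as $Q^3\lambda\le n$. A hairpin in a window numbered $s$ is \emph{good} if both its heights lie in layer $s$. So a window contains $\lambda$ good hairpins on average.

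Give every position in the windows an independent uniform label $a\in[k]$. For each good hairpin $p$, draw a new uniform hairpin $p'$ in the same layer. Insert $p'$ right after $p$, and label them $(a,1)$ and $(a,0)$ respectively, where $a$ is the label of the position. Leave the other hairpins unlabeled. This defines a random word cube $h$. The word at each of its vertices has the distribution of the original word.

\medskip\noindent\textbf{2. Reduction to a Random Walk}\smallskip

By Lemma~\ref{coefficient} for $G/\Gamma_{k+1}$, it is enough to show that the operator norm $\|EU\|$ is negligible, where $U=\pi_0([S_n])\,e(R(S_n))$ and $\pi_0$ is a unitary representation in which $A_k$ acts by $e(\chi)$.

Given the labels, the set of good positions, and the hairpins that are not good, the good hairpins are independent and uniform in their layers. Let $E'$ average over those with label $1$. For a unit vector $\alpha$,
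$$ \|EU\alpha\|^2\le E\|E'U\alpha\|^2=E\langle U^{-1}U'\alpha,\alpha\rangle\le\|E[U^{-1}U']\|, $$
where $U'$ uses $p'$ in place of $p$ for the label $1$. Repeat this with the unitary operator $U^{-1}U'$ and the label $2$, and so on. Since $\Delta h\in\Gamma_k$ acts by a scalar, we obtain
\begin{equation}\label{cs}
\|EU\|^{2^k}\le\big|E\,e\big(\chi(\Delta h)+\Delta R\big)\big|.
\end{equation}
Here $\Delta R$ is the alternating sum of $R$ over the vertices of $h$.

Let $h^{(s)}$ be the word cube formed by the good hairpins of layer $s$ and their partners. These cubes are independent and identically distributed. By Lemmas~\ref{cubes}(b) and~\ref{moves}(b),
$$ \chi(\Delta h)=\chi\big(\Delta(h^{(1)}\cdots h^{(Q)})\big). $$
Let $H$ be the image of $H_k$ in $(G/\Gamma_{k+1})^{\{0,1\}^k}$. The elements $\hat\gamma$ with $\gamma\in A_k$ are central in $H$, and multiplication by $\hat\gamma$ multiplies $\Delta$ by $\gamma$. A second use of Lemma~\ref{coefficient} gives
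\begin{equation}\label{walk}
e(\chi(\Delta h))=\big\langle\pi(h^{(1)})\cdots\pi(h^{(Q)})\alpha,\beta\big\rangle,\qquad\|\alpha\|\|\beta\|=n^{O(1)},
\end{equation}
for a unitary representation $\pi$ of $H$ with $\pi(\hat\gamma)=e(\chi(\gamma))$.

\medskip\noindent\textbf{3. A Spectral Gap}\smallskip

We claim that $\|E\pi(h^{(1)})\|\le1-c$, where $c>0$ does not depend on $n$, $\chi$ or $\pi$.

Suppose that this norm exceeds $1-\rho^2/2$, where $\rho>0$. Then there are unit vectors $\alpha_0,\beta_0$ with $E\|\pi(h^{(1)})\alpha_0-\beta_0\|^2\le\rho^2$. The function $L(y)=\|\pi(y)\alpha_0-\alpha_0\|$ on $H$ is subadditive and invariant under inversion. For any two random cubes $y,y'$ distributed as $h^{(1)}$, however they are coupled,
\begin{equation}\label{almost}
\|L(y^{-1}y')\|_2\le2\rho.
\end{equation}
Also $L(\hat\gamma)=|e(\chi(\gamma))-1|$. We show that $\rho$ is bounded below.

\emph{Large characters.} Fix finitely many generators $\gamma$ of $\Gamma_k$, and write each $\hat\gamma$ as a product of word cubes and their inverses. Each of these word cubes is a possible value of $h^{(1)}$. To see this, give every labeled hairpin a trivial partner with the opposite label, and replace every unlabeled hairpin by two nearly equal ones labeled $(1,0)$ and $(1,1)$.

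Since $\lambda=1$, the numbers of good hairpins in the windows converge to independent Poisson variables of mean one. Their labels and the order of their heights are uniform. So each of our finitely many word cubes occurs with probability bounded below, and so does the identity. By \eqref{almost} with independent $y,y'$, we have $L=O(\rho)$ on all of them. Hence $|e(\chi(\gamma))-1|=O(\rho)$ for every generator. As $\chi$ avoids a fixed neighborhood of zero, $\rho$ is bounded below.

\emph{Small characters.} Draw a third independent copy $p''$ of each good hairpin. For $\tau\in\{0,1\}^k$, let $y_\tau$ be the cube obtained from $h^{(1)}$ by using $p''$ in place of $p'$ for those labels $a$ with $\tau_a=1$. Each $y_\tau$ is distributed as $h^{(1)}$.

Apply $\Delta$ to the $H$-valued function $\tau\mapsto y_\tau$. The result is a product of $2^{k-1}$ factors of the form $y_\tau^{-1}y_{\tau'}$. At a vertex $\sigma$ with some $\sigma_a=0$ it equals $1$, because $y_\tau(\sigma)$ does not depend on $\tau_a$. At $(1,\dots,1)$ it is distributed as $\Delta h^{(1)}$. Thus \eqref{almost} gives
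\begin{equation}\label{gap}
\|e(Z)-1\|_2\le2^k\rho,\qquad\text{where } Z=\theta'\cdot v^{(j)}(\Delta h^{(1)}).
\end{equation}

Let $W=\sum_{m_i=j}\theta'_iW_i$. By \eqref{topformula}, $Z=\sum_IZ_I$, where $I$ runs over the sets of $2j$ good positions of layer $1$ with distinct labels, and
$$ Z_I=\sum_M W(P_M)\prod_{\{i<i'\}\in M}\omega(p_i'-p_i,\;p_{i'}'-p_{i'}). $$
Here $M$ runs over the perfect matchings of $I$, and $\omega$ is extended bilinearly to formal differences. Given the good positions and their labels, $Z_I$ is a centered function of the pairs $(p_i,p_i')$, and $|Z_I|=O(\delta)$. The number of good positions is binomial with mean $\ell\lambda\ge1$. So \eqref{moment} gives $EZ^4\le C(\delta\lambda^j)^4$.

The $P_M$ span $\mathcal P_j$, so some numbered diagram $M_0$ has $|W(P_{M_0})|\ge c\delta$. The expected number of sets $I$ whose colors and labels are arranged like the ends of $M_0$ is at least $c\lambda^{2j}$. For such $I$, one of the finitely many orders of the heights gives $Z_I=W(P_{M_0})$: make every $p_i$ trivial, and interlace the two hairpins $p_i'$ of each chord in a private interval. By orthogonality, $EZ^2\ge c(\delta\lambda^j)^2$.

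These constants do not depend on $\eta$, and $2^{-j}\eta\le\delta\lambda^j\le\eta$. For a small enough fixed $\eta$, therefore,
$$E|e(Z)-1|^2\ge4\pi^2EZ^2-O(EZ^4)$$
is bounded below. By \eqref{gap}, so is $\rho$. This proves the claim.

\medskip\noindent\textbf{4. The Perturbation}\smallskip

Expand $v_i$ at each vertex of $h$ by Lemma~\ref{hoeffding}. A term $(I,I')$ cancels in the alternating sum unless $I$ contains a position with each label, and hence at least $k$ window positions. There are $O((Q^3\lambda)^kn^{b-k})$ sets $I$ of size $b$ with at least $k$ window positions. For each of them the sum over $I'$ is $O(n^{m_i-b/2})$. Applying \eqref{moment} at each vertex, we get for every $\nu\ge2$
$$ \|\Delta R\|_\nu\le C_\nu\sum_i|\theta_i|\,n^{m_i}\left(\frac{Q^3\lambda}{n}\right)^{k/2}=O_\nu(n^{-\eps/4}). $$
So replacing $e(\Delta R)$ in \eqref{cs} by its Taylor polynomial of degree $\nu-1$ costs $O_\nu(n^{-\nu\eps/4})$.

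This polynomial is a sum of $n^{O(\nu)}$ bounded terms, each of which depends on at most $2m\nu$ positions. For one such term, condition on everything outside the windows, and on all the data in windows with the same number as one containing such a position. The term is then fixed, and at least $Q-2m\nu$ of the cubes $h^{(s)}$ remain independent with their original distribution. By \eqref{walk} and Step 3, the right side of \eqref{cs} is at most
$$ O_\nu\big(n^{O(\nu)}(1-c)^{Q-2m\nu}+n^{-\nu\eps/4}\big). $$
Since $Q\ge\log^2n$ and $\nu$ is arbitrary, it is negligible.
\end{proof}

\begin{lemma}\label{schwartz}
The functions $\psi_i$ of Proposition~\ref{expansion} are Schwartz functions.
\end{lemma}

\begin{proof}
We first show that $\varphi_n(\xi)$ is negligible for $n^\eps\le|\xi|\le n^{1/2}$, for each fixed $\eps$. Put $\theta_i=\xi_i/n^{m_i}$. Let $j$ be the largest index with $\max_{m_i=j}|\xi_i|>n^{\eps/2^j}$. By \eqref{additive}, the function $f=e(\sum_{m_i\le j}\theta_iv_i)$ transforms under $\Gamma_{2j}$ by the character $\sum_{m_i=j}\theta_iv_i$. Since $|\theta|\le n^{-1/2}$, this character is $(\eps/2^j)$-minor for large $n$. Apply Proposition~\ref{minor} with $R=\sum_{m_i>j}\theta_iv_i$.

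Now suppose that $\psi_0,\dots,\psi_{i-1}$ decay faster than any power. By Proposition~\ref{expansion},
$$ |\psi_i(\xi)|\le n^i\Big(|\varphi_n(\xi)|+\sum_{i'<i}|\psi_{i'}(\xi)|\Big)+O\big((1+|\xi|)^d/n\big). $$
Choosing $n=\lceil|\xi|^{d+B+2}\rceil$ gives $\psi_i(\xi)=O(|\xi|^{-B})$ for every $B$.

Finally, compare a first derivative of $\psi_i$ with a difference quotient of step $|\xi|^{-B}$. The function decays rapidly and its second derivatives grow polynomially, so the first derivative decays rapidly. The same argument applies in turn to all higher derivatives.
\end{proof}

\subsection*{Proof of Theorem~\ref{main}}

Let $f_i(x)=\int\psi_i(\xi)e(-\xi\cdot x)d\xi$. These are Schwartz functions, and they are real because $\psi_i(-\xi)=\overline{\psi_i(\xi)}$. As $\psi_0$ is the characteristic function of $X$, the function $f_0$ is its density. It is continuous, so by Proposition~\ref{positive} it is positive everywhere.

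Fix $g\in G$ and a small $\eps>0$. Write $v=(v_1,\dots,v_r)$ and
$$ E_k(\theta)=E\Big[\I\big[\,[S_n]\in g\Gamma_k\big]\;e\big(\theta\cdot(v(S_n)-v(g))\big)\Big]. $$
The probability we seek is $E_{2m+1}(0)$. We descend from $k=2m$ to $k=1$, using the orthogonality of characters:
$$ \I[y\in g\Gamma_{k+1}]=\int\I[y\in g\Gamma_k]\;e(\chi(g^{-1}y))\,d\chi. $$
The integral is with respect to Haar measure on the dual of $A_k$, and the integrand is zero for $y\notin g\Gamma_k$.

Suppose that $\theta_i=0$ for $2m_i\le k$, and $|\theta_i|\le n^{\eps/4^{m_i}-m_i}$ for the other $i$. By Proposition~\ref{minor}, the $(\eps/2^k)$-minor characters make a negligible contribution to $E_{k+1}(\theta)$. On the major ones, Haar measure is a constant multiple of $d\theta'$, or an atom at zero. Using \eqref{additive} we obtain, up to negligible errors,
$$ E_{2j}(\theta)=b_{2j-1}\,E_{2j-1}(\theta),\qquad E_{2j+1}(\theta)=b_{2j}\int_{|\theta'|\le n^{\eps/4^j-j}}E_{2j}(\theta+\theta')\,d\theta'. $$
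Here $\theta'$ occupies the coordinates with $m_i=j$, and the constants $b_k>0$ depend on neither $n$ nor $g$.

Since $\Gamma_1=G$, the substitution $\xi_i=n^{m_i}\theta_i$ turns $E_1(\theta)$ into $\varphi_n(\xi)e(-\xi\cdot x)$. With $b=b_1\cdots b_{2m}$, we conclude that
$$ P\big[\,[S_n]=g\,\big]=\frac b{n^D}\int_{|\xi_i|\le n^{\eps/4^{m_i}}}\varphi_n(\xi)\,e(-\xi\cdot x)\,d\xi $$
up to a negligible error, uniformly in $g$. Insert Proposition~\ref{expansion} with $N+1$ terms, taking $\eps\le1/(d+r)$ for $d=d(N+1)$. By Lemma~\ref{schwartz} the integrals of the main terms may be extended to $\R^r$. This gives
\begin{equation}\label{uniform}
P\big[\,[S_n]=g\,\big]=\frac b{n^D}\Big(\sum_{i<N}f_i(x)n^{-i}+O(n^{-N})\Big).
\end{equation}

It remains to gain the factor $(1+|x|)^{-B}$. For $|x|\le n$, use \eqref{uniform} with $N+B$ terms. For $|x|>n$, the probability is at most $P[\,|X_n|\ge|x|\,]=O(|x|^{-D-N-B})$, since the moments of $X_n$ are bounded, and the $f_i(x)$ obey the same bound. Finally, summing over $g$ and letting $n\to\infty$ gives $1=b\,|T|\int f_0$. Hence $b=1/|T|$. \qed

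\subsection*{Proof of Corollary~\ref{cosets}}

Choose $\gamma_1,\dots,\gamma_s\in\Lambda$, of weights $m'_1\le\dots\le m'_s$, that give bases of the groups $(\Lambda\cap G_{(j)})/(\Lambda\cap G_{(j+1)})$. The elements of $g\Lambda$ are uniquely written as $g\gamma_1^{a_1}\cdots\gamma_s^{a_s}t$, with $a\in\Z^s$ and $t\in\Lambda\cap T$.

Repeat the proof of Lemma~\ref{coordinates} with polynomials of weighted degree $\le d$ in place of invariants of order $\le d$. It shows that the coordinate $v_i$ of this element is a polynomial in $v(g)$ and $a$, of weighted degree $\le m_i$. Its part $\Theta_i(a)$ of weighted degree $m_i$ in $a$ therefore does not involve $g$. Moreover, $v^{(j)}$ is an injective linear function of the entries of $a$ of weight $j$, plus a polynomial in those of lower weight.

Put $y_i=a_i/n^{m_i'}$. Then $x=\Theta(y)+O(1/n)$ on bounded sets of $y$. The triangular form gives $|y|\le C(1+|x|)^C$, uniformly in $n$. So we may sum Theorem~\ref{main} over $g\Lambda$ by dominated convergence:
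$$ n^{D-D(\Lambda)}P\big[\,[S_n]\in g\Lambda\,\big]\;\longrightarrow\;\frac{|\Lambda\cap T|}{|T|}\int_{\R^s}f_0(\Theta(y))\,dy. $$
The limit is finite, positive, and independent of $g$. \qed

\subsection*{Proof of Corollary~\ref{milnor}}

We use the following facts from~\cite{HL,BN2}. String links up to link-homotopy form a nilpotent group $\mathcal H$, and a string link is trivial in $\mathcal H$ exactly when its closure is link-homotopic to the unlink. The elements of $\mathcal H$ are classified by the integer Milnor invariants with distinct indices. Those with $j+1$ indices have order $\le j$. The $j$th lower central subgroup $\mathcal H_j$ is defined by the vanishing of those with at most $j$ indices, and $\mathcal H_j/\mathcal H_{j+1}$ is free abelian of rank $(j-1)!\binom{\ell}{j+1}$.

Take $m=\ell$. Then $\mathcal H=G/\Lambda$ for a normal subgroup $\Lambda$. The image of $G_{(j)}$ lies in $\mathcal H_j$, by the orders of the Milnor invariants. It is all of $\mathcal H_j$, since $G_{(j)}$ contains the $j$th lower central subgroup of $G$. By additivity of ranks,
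$$D-D(\Lambda)=\sum_jj\cdot\mathrm{rank}(\mathcal H_j/\mathcal H_{j+1})=d_\ell,$$
and Corollary~\ref{cosets} gives the first claim.

For $\ell=3$, the invariants $(\mu_{12},\mu_{13},\mu_{23},\mu_{123})$ identify $\mathcal H$ with the set $\Z^4$. The group law is addition, with an integer bilinear correction in the last coordinate. Reduction modulo any integer is thus a finite quotient, in which our vector equidistributes by Corollary~\ref{cosets}.

By Theorem~\ref{main} with $m=1$, the vector of linking numbers equals $a\in\Z^3$ with probability $O(n^{-3}(1+|a|/n)^{-4})$. So it is zero with probability $O(n^{-3})$, and it is nonzero and divisible by $d$ with probability $O(d^{-3})$, uniformly in $n$. This justifies M\"obius inversion in the limit. The gcd of the linking numbers equals $d$ with limiting probability $d^{-3}/\zeta(3)$, and on this event $\mu_{123}$ is asymptotically uniform modulo $d$. Therefore
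$$ P[\bar\mu_{123}=0]\;\longrightarrow\;\sum_{d\ge1}\frac{d^{-4}}{\zeta(3)}=\frac{\zeta(4)}{\zeta(3)}, $$
as claimed. \qed

\end{document}
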